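\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\dd}{\mathbf d}
\newcommand{\der}{\mathrm d}
\newcommand{\fx}{\C\langle x\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
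\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Nullstellens\"atze for smooth ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A two-sided ideal $\cI$ in the free algebra $\fx$ is called smooth if $\fx/\cI$ is formally smooth. In this article true matrix zeros of a smooth ideal are constructed from approximate ones, without any parametrization of the zero set. It is proved that every bounded sequence of $n\times n$ matrix tuples on which the generators of $\cI$ have rank $o(n)$ is within rank $o(n)$ of true zeros. This yields a Nullstellensatz for every smooth ideal. If $\fx/\cI$ is moreover a Sylvester domain, then $\cI$ has the Nullstellensatz property if and only if its generators attain values of arbitrarily small relative rank and $1$ is not a sum of commutators modulo $\cI$. In that case the rank distance to the zero set is bounded linearly by the ranks of the generators. The main step converts a trace on $\fx/\cI$ into the index of a Toeplitz operator.
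\end{abstract}
\maketitle

\section{Introduction}

Commutative algebraic geometry rests on an existence theorem.

\begin{thm}[Hilbert's weak Nullstellensatz]
Every proper ideal in $\C[x_1,\dots,x_g]$ has a zero in $\C^g$.
\end{thm}

For a two-sided ideal $\cI$ in the free algebra $\fx=\C\langle x_1,\dots,x_g\rangle$, the zero set $Z(\cI)$ consists of the matrix tuples of all sizes on which $\cI$ vanishes. Following \cite{KVV}, $\cI$ has the \emph{Nullstellensatz property} if it contains every polynomial vanishing on $Z(\cI)$. Even existence of zeros now fails, as $1-x_1x_2+x_2x_1$ shows. This polynomial does have values of rank one in every size, and low-rank values have been proposed as a substitute for true zeros \cite[Section 6]{Vol}; see \cite{YSY,YY} for recent work.

The Nullstellensatz property holds for homogeneous ideals \cite{SSS}, for rationally resolvable ideals whose quotient is a Sylvester domain \cite{KVV}, and for stably finite localizations of $\fx$ at finitely many full matrices \cite{Fox}. In these results the zeros are at hand, as nilpotent tuples or as points on the graph of a rational map. Here we consider a class of ideals for which zeros have to be constructed. We call $\cI$ \emph{smooth} if $\fx/\cI$ is formally smooth, or quasi-free \cite{CQ}. These quotients are the noncommutative counterparts of nonsingular affine varieties \cite{KR,LeB}. They include the algebras behind the unitaries, spherical isometries and nc unitary groups of \cite{KVV}, and many algebras with no rational resolvent.

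A sequence $X^{(j)}\in M_{n_j}(\C)^g$ is an {\bf asymptotic zero} of $\cI$ if $\rk r(X^{(j)})/n_j\to0$ for all $r\in\cI$. It is {\bf bounded} if the operator norms $\|X_i^{(j)}\|$ are. A tuple $X\in M_n(\C)^g$ is {\bf $k$-close to a zero} if there are a decomposition $\C^n=U\oplus W'$ with $\dim U\le k$ and a tuple $Z$ on $W'$, on which $\cI$ vanishes, such that $\rk(X_i-0\oplus Z_i)\le k$ for all $i$.

\begin{thm}\label{t:intro1}
If $\cI\subseteq\fx$ is smooth and $(X^{(j)})$ is a bounded asymptotic zero of $\cI$, then $X^{(j)}$ is $o(n_j)$-close to a zero. In particular, $Z(\cI)\neq\varnothing$.
\end{thm}

Boundedness only serves to rule out an obstruction coming from traces; see Theorem \ref{t:main} for the general statement. We deduce the following Nullstellensatz.

\begin{cor}\label{c:intro}
Let $\cI\subseteq\fx$ be smooth.
\begin{enumerate}[\rm(a)]
\item A polynomial $f$ vanishes on $Z(\cI)$ if and only if $\rk f(X^{(j)})/n_j\to0$ for every bounded asymptotic zero of $\cI$.
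\item If $\fx/\cI$ is a unital subalgebra of $M_d(\C[G])$ for a sofic group $G$, then $\cI$ has the Nullstellensatz property.
\end{enumerate}
\end{cor}

For Sylvester domains no norms are needed, and we obtain a counterpart of \cite[Theorem 1.2]{KVV} in which smoothness takes the place of rational resolvability.

\begin{thm}\label{t:intro2}
Let $\cI=(r_1,\dots,r_s)\subseteq\fx$ be smooth and let $\fx/\cI$ be a Sylvester domain. The following are equivalent:
\begin{enumerate}[\rm(a)]
\item $\cI$ has the Nullstellensatz property;
\item $Z(\cI)\ne\varnothing$;
\item $\cI$ has an asymptotic zero, and $1$ is not a sum of commutators modulo $\cI$.
\end{enumerate}
If they hold, there is a constant $C$ such that every matrix tuple $X$, of any size, is $k$-close to a zero for $k=C\max_l\rk r_l(X)$.
\end{thm}

See Subsection \ref{s:null} for the proofs of these statements. The last assertion is a linear form of rank-stability. That notion was studied by Elek and Grabowski \cite{EG} for commuting normal matrices of unitary or self-adjoint type. Bauer, Blachar and Greenfeld \cite{BBG} proved it for finite-dimensional algebras and showed that it passes to free products, direct products and matrix rings. For submultiplicative norms, vanishing of second cohomology gives stability by Newton iteration \cite{DGLT}. Squaring an error need not lower its rank, so we argue differently.

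Section \ref{sec2} collects the algebra of smooth ideals. In Section \ref{sec3} we show that a small approximate zero can be subtracted from a large one carrying the same error, and that the difference is a true zero. It remains to change the size of an approximate zero while keeping its error. This is done in Section \ref{sec4}. A trace forces certain conjugations to be products of square-zero moves, and the Toeplitz index of such a conjugation gives the required change of size. Section \ref{sec5} combines these tools.

The results fall short of a purely algebraic criterion. We do not know whether asymptotic zeros exist whenever the quotient by a smooth ideal embeds into a skew field, nor whether the trace obstruction can actually occur for an asymptotic zero of a smooth ideal. In particular, the conditions of Theorem \ref{t:intro2} may always hold. Our constants are not explicit.

\section{Smooth ideals}\label{sec2}

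In this section we define smooth ideals and study the idempotent ideals of their quotients. Examples are given in Subsection \ref{s:exa}.

\subsection{Notation and terminology}

\subsubsection{Paths and polynomials}
To keep track of ranks of idempotents we work with path algebras. Let $F$ be the complex path algebra of a quiver with vertex idempotents $e_0,\dots,e_m$ and arrows $x_1,\dots,x_g$. For $m=0$ this is $\fx$. Let $F_L$ be the span of the paths of length at most $L$, and put $\cI_L=\cI\cap F_L$ for an ideal $\cI$. The span of the commutators in an algebra $\cA$ is denoted by $[\cA,\cA]$. A {\bf trace} is a linear functional vanishing on it.

\subsubsection{Points}
A {\bf point} $X$ consists of a graded vector space $W=\bigoplus_vW_v$ and, for each arrow $x_i=e_wx_ie_v$, a map $X_i\colon W_v\to W_w$, extended by zero to $W$. It defines evaluations $a(X)\in\End W$ for $a\in F$. Points are complex and finite-dimensional unless stated otherwise. We write
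$$\dd(X)=(\dim W_v)_v,\qquad |X|=\dim W,\qquad \rk(X-X')=\max_i\rk(X_i-X'_i).$$
The notion of being $k$-close to a zero extends to points by using graded decompositions.

\subsubsection{Derivatives}
For a path $a$ let $\partial_ia=\sum u\otimes u'$, summed over the factorizations $a=ux_iu'$ into paths, and extend linearly. Replacing $u\otimes u'$ by $u(X)\Xi_iu'(X)$ and summing over $i$ gives the directional derivative $\der a(X)[\Xi]$. We write $\der a[\rho]$ for the same expression inside $F$.

The next lemma is standard; cf.~\cite{Coh}.

\begin{lem}\label{l:square}
Let $\cJ\subseteq F$ be an ideal.
\begin{enumerate}[\rm(a)]
\item Each $a\in\cJ^2$ is a sum of products $rr'$ with $r,r'\in\cJ$ and $\deg r+\deg r'\le\deg a$.
\item If $a\in\cJ$ and $\partial_ia\in\cJ\otimes F+F\otimes\cJ$ for all $i$, then $a\in\cJ^2$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Order paths by length and then lexicographically. Consider the leading paths of elements of $\cJ$ having no proper left factor that is also such a leading path. For each of them choose $r_\alpha\in\cJ e_{v_\alpha}$ with this leading path. Division writes every $a\in\cJ$ uniquely as $\sum r_\alpha f_\alpha$ with $f_\alpha\in e_{v_\alpha}F$, and $\deg r_\alpha+\deg f_\alpha\le\deg a$. If $a\in\cJ^2=\bigoplus r_\alpha\cJ$, then $f_\alpha\in\cJ$.

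(b) Put $\mathcal B=F/\cJ$. The standard bimodule resolution of $F$ identifies the kernel of the map $\cJ\to(\mathcal B\otimes\mathcal B)^g$ induced by the $\partial_i$ with the kernel of $\cJ\to\operatorname{Tor}_1^F(\mathcal B,\mathcal B)=\cJ/\cJ^2$.
\end{proof}

\subsection{Newton maps}

\begin{defn}
An ideal $\cI\subseteq F$ is {\bf smooth} if there is an algebra endomorphism $\nu$ of $F$, fixing all $e_v$, such that
$$\rho_i:=x_i-\nu(x_i)\in\cI\quad\text{for all }i,\qquad \nu(\cI)\subseteq\cI^2.$$
We call $\nu$ a {\bf Newton map} and fix $R\ge1$ with $\rho_i\in F_R$ for all $i$.
\end{defn}

A Newton map amounts to an algebra section of $F/\cI^2\to F/\cI$, since any section can be conjugated so that it fixes the $e_v$. Thus $\cI$ is smooth exactly when $\cA=F/\cI$ is formally smooth, that is, of Hochschild dimension at most one. This property is Morita invariant and implies that $\cA$ is hereditary \cite{CQ}.

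\begin{lem}\label{l:newton}
Let $\cI$ be smooth.
\begin{enumerate}[\rm(a)]
\item $r-\der r[\rho]\in\cI^2$ for all $r\in\cI$.
\item $\cI$ is generated by $\cI_R$.
\item An ideal $\cJ\supseteq\cI$ satisfies $\nu(\cJ)\subseteq\cJ^2$ if and only if $\cJ/\cI$ is an idempotent ideal of $\cA$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We have $\nu(r)=r(x-\rho)\equiv r-\der r[\rho]$ modulo $\cI^2$.

(b) Let $r\in\cI$ have degree $n>R$. Then $\der r[\rho]\in(\cI_R)$ has degree less than $2n$. By (a) and Lemma \ref{l:square}(a), $r-\der r[\rho]$ is a sum of products each having a factor in $\cI_{n-1}$. Now use induction on $n$.

(c) Note that $a-\nu(a)\in\cI$ for all $a$. Hence $\nu(\cJ)\subseteq\cJ^2$ implies $\cJ=\cI+\cJ^2$. Conversely, this equality gives $\nu(\cJ)\subseteq\nu(\cI)+\nu(\cJ)^2\subseteq\cJ^2$.
\end{proof}

\subsection{Idempotent ideals}

\begin{lem}\label{l:idem}
Let $\cI$ be smooth and $\cA=F/\cI$.
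\begin{enumerate}[\rm(a)]
\item If $\K\supseteq\C$ is a field, every idempotent ideal of $\K\otimes\cA$ is of the form $\K\otimes J$ for an idempotent ideal $J$ of $\cA$.
\item There are finitely many nonzero idempotent matrices over $\cA$ such that every nonzero idempotent ideal of $\cA$ contains all the entries of one of them.
\end{enumerate}
\end{lem}

\begin{proof}
(a) An idempotent ideal is invariant under all derivations, in particular under those induced by $\C$-derivations of $\K$. Their common kernel in $\K$ is $\C$. Hence the reduced echelon basis of the intersection of the ideal with $\K\otimes V$, for a finite-dimensional $V\subseteq\cA$, has coefficients in $\C$.

(b) Let $J=J^2\neq0$. Since $\cA$ is hereditary, $J$ is a direct sum of finitely generated projective right modules \cite{Alb}. A nonzero summand $P\cong p\cA^n$ satisfies $PJ=P$, so the entries of the idempotent matrix $p$ lie in $J$.

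Suppose that no finite set $\Phi$ of nonzero idempotent matrices suffices, and let $\cJ_\Phi/\cI$ be a nonzero idempotent ideal witnessing this. Take an ultrafilter on the collection of all $\Phi$ such that each nonzero idempotent matrix belongs to almost all $\Phi$. Let $\K$ be the corresponding ultrapower of $\C$. Elements of $\K\otimes F$ are represented by families $(a_\Phi)$ of bounded degree, and those with $a_\Phi\in\cJ_\Phi$ form an ideal $\cJ\supseteq\K\otimes\cI$.

By Lemma \ref{l:newton}, $\nu$ is a Newton map for each $\cJ_\Phi$, so $\cJ_\Phi$ contains an element of $F_R\smallsetminus\cI$. Therefore $\cJ\ne\K\otimes\cI$. The degree bound in Lemma \ref{l:square}(a) gives $\nu(\cJ)\subseteq\cJ^2$. By (a) and the first paragraph, the image of $\cJ$ contains the entries of a nonzero idempotent matrix $p$ over $\cA$. Then so does $\cJ_\Phi/\cI$ for some $\Phi\ni p$, a contradiction.
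\end{proof}

\subsection{Examples and counterexamples}\label{s:exa}

\begin{exa}
Let $r=1-\sum_jx_jy_j$. The substitution $x_j\mapsto x_j$, $y_j\mapsto y_j(1+r)$ sends $r$ to $r^2$, so $(r)$ is smooth. Formal smoothness is preserved by free products and universal localizations, so the other two ideals of \cite[Corollary 1.3]{KVV} are smooth as well. So are the defining ideals of group algebras of finitely generated virtually free groups and of nonsingular affine curves \cite{CQ,LeB}. Curves of positive genus have no rational resolvent.
\end{exa}

\begin{exa}\hfill
\begin{enumerate}[\rm(1)]
\item Smoothness cannot be dropped from Theorem \ref{t:intro1}. Let $q$ have modulus one and not be a root of unity. The relations $xy=qyx$, $xx'=1$, $yy'=1$ have no matrix solution, as one sees by taking determinants. The matrix $\operatorname{diag}(1,q,\dots,q^{n-1})$ and the cyclic shift, together with their inverses, solve them up to rank one.
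\item The ideal $(1-xy)$ is smooth and lacks the Nullstellensatz property. This agrees with Corollary \ref{c:intro}(a), because $1-XY$ and $1-YX$ always have the same rank; cf.~\cite{YY}.
\item The proper ideal generated by the entries of $r=I_2-\binom{y_1}{y_2}(x_1\ x_2)$ is smooth, with Newton map $y\mapsto(I_2+r)y$. It has no asymptotic zeros, since $r$ has rank at least $n$ on $n\times n$ matrices.
\end{enumerate}
\end{exa}

\section{Surgery on approximate zeros}\label{sec3}

In this section we modify points while controlling the values of $\cI$ on them. The main result is Proposition \ref{p:subtract}.

Throughout Sections \ref{sec3} and \ref{sec4}, $\cI\subseteq F$ is smooth and $\cA=F/\cI$. Fix nested complements $G_L$ of $\cI_L$ in $F_L$ with $e_vG_Le_w\subseteq G_L$. For a point $X$ on $W$ put
\begin{align*}
\df X&=\max_{r\in\cI_R}\rk r(X),& \mu_L(X)&=\min_{0\ne a\in G_L}\rk a(X),\\
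B_L(X)&=\bigcap_{r\in\cI_L}\ker r(X),& N_L(X)&=\sum_{r\in\cI_L}\im r(X).
\end{align*}
We call $\df X$ the {\bf defect} of $X$. The subspaces $B_L(X)$ and $N_L(X)$ are graded. By Lemma \ref{l:newton}(b), the codimension of the first and the dimension of the second are at most a constant, depending on $L$, times $\df X$.

\begin{defn}
Let $X$ and $Y$ be points on $W$ and $U$. We write $X\approx_LY$ if there are finite-dimensional graded spaces $W',U'$ and a graded isomorphism $W\oplus W'\to U\oplus U'$ intertwining $r(X)\oplus0$ with $r(Y)\oplus0$ for all $r\in\cI_L$.
\end{defn}

This is an equivalence relation compatible with direct sums. For $L\ge R$ it preserves the defect.

\subsection{Separating vectors}

We need two known facts about spaces of operators of large rank \cite{BS,Lar}.

\begin{lem}\label{l:sep}
Let $B,V$ be finite-dimensional spaces over an infinite field.
\begin{enumerate}[\rm(a)]
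\item Let $\cS_1,\dots,\cS_k\subseteq\Hom(B,V)$ have dimension at most $D$, and let their nonzero elements have rank at least $kD$. Then there are $b_l\in B$ such that $(S_l)_l\mapsto\sum_lS_lb_l$ is injective on $\bigoplus_l\cS_l$.
\item Let $\cS\subseteq\Hom(B,V)$ have dimension at most $D$, and let its nonzero elements have rank at least $2D$. Then the annihilator of $\cS$ in $\Hom(V,B)$ under the trace pairing is spanned by maps of rank one.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Choose $b_1$ maximizing $\dim\cS_1b_1$. If $0\ne S\in\cS_1$ and $Sb_1=0$, then maximality along the lines $b_1+\lambda b$ gives $SB\subseteq\cS_1b_1$. Thus $\rk S<D$, which is impossible. Continue with $V/\cS_1b_1$ in place of $V$.

(b) A map $S$ annihilating all these rank-one maps satisfies $Sb\in\cS b$ for every $b$, and we must show that $S\in\cS$. By (a), the pairs $(b,b')$ for which $\cS\oplus\cS\to V$ is injective form a nonempty Zariski open set. For such a pair, comparison with $S(b+b')$ shows that $S$ agrees with the same element of $\cS$ at $b$ and at $b'$. Fix $b$ and vary $b'$.
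\end{proof}

\subsection{Moves}

In this subsection points may be infinite-dimensional and defined over any extension of $\C$.

\begin{defn}
An {\bf $M$-move} at $X$ is a tuple $\Xi$ of the same shape as $X$ such that
$$\Xi_i\,a(X)\,\Xi_j=0\quad(a\in F_M),\qquad r(X)\Xi_i=0=\Xi_ir(X)\quad(r\in\cI_M)$$
for all $i,j$. Its result is $X^\Xi=X+\Theta$, where $\Theta_i=\der(\nu x_i)(X)[\Xi]$.
\end{defn}

\begin{lem}\label{l:move}
Let $M\ge(L+2)R$ and let $\Xi$ be an $M$-move at $X$. Then
\begin{equation}\label{e:move}
a(X^\Xi)=a(X)+\der(\nu a)(X)[\Xi]\qquad(a\in F_L),
\end{equation}
and $r(X^\Xi)=r(X)$ for $r\in\cI_L$. Moreover, $-\Xi$ is an $(M-R)$-move at $X^\Xi$ with result $X$.
\end{lem}

\begin{proof}
Terms of $a(X+\Theta)$ containing $\Theta$ twice vanish, so $a(X^\Xi)=a(X)+\der a(X)[\Theta]$. By the chain rule, $\der(\nu a)(X)[\Xi]=\der a(\nu(X))[\Theta]$. These two derivatives agree because $u-\nu(u)\in\cI$ for every path $u$, and $\cI_M$ annihilates $\Xi$ on both sides. If $r\in\cI_L$, then $\nu(r)$ is a sum of products of two elements of $\cI$ of total degree at most $LR$. The derivative of such a product in the direction $\Xi$ is zero.

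Finally, expanding shows that $a(X^\Xi)\Xi_j=a(X)\Xi_j$ and $\Xi_ja(X^\Xi)=\Xi_ja(X)$ for $a\in F_{M-R}$. This gives the last claim.
\end{proof}

\subsection{Faithful points}

We shall use the following hypothesis, which will be arranged in Subsection \ref{s:morita}:
\begin{equation}\label{star}\tag{$*$}
\text{every nonzero idempotent ideal of $\cA$ contains some $e_v$.}
\end{equation}

\begin{prop}\label{p:faithful}
Assume \eqref{star}. For all $L\ge R$ and $K\in\N$ there is $T\in\N$ with the following property. If $k\ge\df X+1$ and $\min\dd(X)\ge Tk$, then there is a point $X'$ on the same space such that
$$r(X')=r(X)\quad(r\in\cI_L),\qquad \rk(X'-X)\le Tk,\qquad \mu_L(X')\ge Kk.$$
\end{prop}

\begin{proof}
Suppose $(X_T,k_T)$ is a counterexample for each $T$, and put $h_T=\sqrt T\,k_T$. Fix a nonprincipal ultrafilter on $\N$ and let $\K$ be the ultrapower of $\C$. Let $\cC_{-1}$ be the set of sequences $X'=(X'_T)$ such that $X'_T$ and $X_T$ agree on $\cI_L$ and $\rk(X'_T-X_T)=O(h_T)$. For $X'\in\cC_{-1}$ and $a=(a_T)\in\K\otimes F$ put
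$$|a|_{X'}=\lim\rk a_T(X'_T)/h_T\in[0,\infty],\qquad \cN(X')=\{a\colon|a|_{X'}=0\}.$$
This is an ideal that contains $\cI$ and no $e_v$. Write $\cN(X')_d$ for its part of degree at most $d$.

On the elements of degree at most $d$ outside $\cN(X')$, the function $|\cdot|_{X'}$ has a positive lower bound. Indeed, a complement of $\cN(X')_d$ is an ultraproduct of subspaces of $F_d$, and nonzero elements of least rank in these subspaces define a nonzero element of the complement. It follows that $\cN(X'')_d\subseteq\cN(X')_d$ whenever $\rk(X''_T-X'_T)\le\theta h_T$ for a small enough $\theta>0$.

For $d=0,1,\dots$ let $\cN_d$ be minimal among the spaces $\cN(X')_d$ with $X'\in\cC_{d-1}$, and let $\cC_d\subseteq\cC_{d-1}$ consist of the sequences attaining it. Then $\cN=\bigcup_d\cN_d$ is an ideal that contains $\cI$ and no $e_v$. By minimality, a sequence in $\cC_{-1}$ that is close enough to a member of $\cC_d$ in the above sense lies in $\cC_d$.

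We claim that $\nu(\cN)\subseteq\cN^2$. Let $a\in\cN$, $d=R\deg a$ and $X'\in\cC_d$. If $\nu(a)\notin\cN^2$, then by Lemma \ref{l:square}(b) there is an arrow $x_i=e_wx_ie_v$ with
$$\partial_i\nu(a)\equiv\sum_{q=1}^pu_q\otimes u'_q,\qquad p\ge1,$$
modulo tensors with a factor in $\cN$. Here $u_q=u_qe_w$ and $u'_q=e_vu'_q$ have degree at most $d$, and each of the two families is linearly independent modulo $\cN$. Let $M=(\max\{L,\deg a\}+2)R$ and $\ell=\lceil\theta h_T\rceil$ with $\theta>0$ small.

For almost all $T$, Lemma \ref{l:sep}(a) gives $b_1,\dots,b_\ell\in B_M(X'_T)\cap W_w$ such that all $u_q(X'_T)b_l$ are independent. The graded space $N_M(X'_T)+\sum_lF_M(X'_T)b_l$ has dimension $O(k_T+\theta h_T)$. So the same lemma gives functionals $\phi_1,\dots,\phi_\ell$, supported on $W_v$ and vanishing on this space, such that all $\phi_lu'_q(X'_T)$ are independent. Then $\Xi_i=\sum_lb_l\phi_l$, with the other components zero, is an $M$-move. The results form a sequence $X''\in\cC_d$ if $\theta$ is small. By \eqref{e:move}, $a(X''_T)-a(X'_T)$ has rank at least $p\ell-o(h_T)$. This contradicts $|a|_{X'}=|a|_{X''}=0$ and proves the claim.

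Thus the image of $\cN$ in $\K\otimes\cA$ is idempotent. Lemma \ref{l:idem}(a) and \eqref{star} give $\cN=\K\otimes\cI$. For $X'\in\cC_L$ we get $\lim\mu_L(X'_T)/h_T>0$. Since $k_T\ll h_T\ll Tk_T$, almost all $X'_T$ have the required properties, a contradiction.
\end{proof}

\subsection{Subtraction}

The proof below uses a local version of Sarason's description of multiplicative compressions \cite{Sar}. The point $Z$ may be zero-dimensional.

\begin{prop}\label{p:subtract}
Let $L\ge R$ and $M=3(L+R)+2$. There is a constant $C$ with the following property. Suppose that
$$X=Y'\oplus Z,\qquad Y'\approx_{2M}Y,\qquad \mu_M(X)\ge C(|Y|+\df Z+1).$$
Then the space of $X$ has a graded decomposition $U\oplus W'$, with $U$ the space of $Y$, and there is a point $Z'$ on $W'$ such that $Z'\approx_LZ$ and $\rk(X-Y\oplus Z')\le C|Y|$.
\end{prop}

\begin{proof}
\emph{Step 1: $Y$ is a compression of $X$.} Let $W$ be the space of $X$. From $Y'\approx_{2M}Y$ we get graded maps $b_1\colon U\to W$ and $\phi_1\colon W\to U$ such that, for $r\in\cI_{2M}$,
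$$r(X)b_1=b_1r(Y),\quad \phi_1r(X)=r(Y)\phi_1,\quad \phi_1r(X)b_1=r(Y),\quad b_1r(Y)\phi_1=r(Y')\oplus0.$$
For $a\in F_M$ put $\psi(a)=a(Y)-\phi_1a(X)b_1$. Then $\psi$ vanishes on $\cI_M$. Also $\psi(a)r(Y)=0=r(Y)\psi(a)$ for $r\in\cI_M$, so $\psi(a)$ maps $U/N_M(Y)$ to $B_M(Y)$. Let
$$B=B_M(X)\cap\bigcap_{a\in F_M}\ker\phi_1a(X),\qquad N=N_M(X)+F_M(X)b_1U.$$
Both $\dim W/B$ and $\dim N$ are $O(|Y|+\df Z)$.

Take a homogeneous basis $y_l$ of $U/N_M(Y)$, with $y_l$ at the vertex $v_l$. If $C$ is large, Lemma \ref{l:sep}(a) gives $w_l\in B\cap W_{v_l}$ such that $(a_l)_l\mapsto\sum_la_l(X)w_l$ embeds $\bigoplus_lG_Me_{v_l}$ into $W/N$. Define $b_2\colon U\to U/N_M(Y)\to B$ by $y_l\mapsto w_l$. Choose a graded map $\phi_2\colon W\to W/N\to B_M(Y)$ with $\phi_2a(X)w_l=\psi(a)y_l$ for $a\in G_M$. Then $b=b_1+b_2$ and $\phi=\phi_1+\phi_2$ satisfy
\begin{equation}\label{e:compress}
\phi\,a(X)\,b=a(Y)\qquad(a\in F_M).
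\end{equation}
In particular $\phi b=1$, and we identify $W$ with $U\oplus W'$, where $W'=\ker\phi$. For $r\in\cI_M$ we have $r(X)b=br(Y)$, $\phi r(X)=r(Y)\phi$ and $br(Y)\phi=r(Y')\oplus0$. Hence in the new decomposition
\begin{equation}\label{e:diag}
r(X)=r(Y)\oplus\Delta(r),
\end{equation}
and $0\oplus\Delta(r)$ is the same operator on $W$ as $0\oplus r(Z)$. It therefore suffices to find $Z'$ with $r(Z')=\Delta(r)$ for $r\in\cI_L$ and with the stated rank bound.

\emph{Step 2: the new error has square zero.} Put $\ell=L+R$ and write
$$X_i=\begin{pmatrix}Y_i&\gamma_i\\ \beta_i&V_i\end{pmatrix}.$$
Apply \eqref{e:compress} to $x_iux_j$ and use induction on the length of the path $u$. This gives
\begin{equation}\label{e:gb}
\gamma_iu(V)\beta_j=0\qquad(\deg u\le3\ell).
\end{equation}
The lower left block of $(ux_j)(X)$ is $u(V)\beta_j$ plus terms that start with $u'(V)\beta_{j'}$ for shorter paths $u'$. For $r\in\cI_\ell$ and $\deg u\le\ell$, the matrix $(rux_j)(X)$ is block diagonal by \eqref{e:diag}. So induction gives $\Delta(r)u(V)\beta_j=0$, and likewise $\gamma_ju(V)\Delta(r)=0$.

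Let $\cE$ be the span of the operators $u(V)\beta_iS\gamma_ju'(V)$ with $u,u'\in F_\ell$ and $S\in\End U$. We have shown that
\begin{equation}\label{e:sqzero}
\cE\,F_\ell(V)\,\cE=0,\qquad \Delta(r)\cE=0=\cE\Delta(r)\quad(r\in\cI_\ell).
\end{equation}
For $a\in F_\ell$, the lower right block of $a(X)$ is $a(V)+E(a)$ with $E(a)\in\cE$. For $r\in\cI_\ell$ we thus have $r(V)=\Delta(r)-E(r)$, and this operator annihilates $\cE$ on both sides.

\emph{Step 3: the correction.} Let $r\in\cI$ and $a\in F$ with $\deg a+\deg r\le\ell$. Comparing lower right blocks in $(ar)(X)=a(X)r(X)$ and using \eqref{e:sqzero} gives $E(ar)=a(V)E(r)$. Similarly $E(ra)=E(r)a(V)$. In particular $E(ar)=0$ if also $a\in\cI$. Lemmas \ref{l:newton}(a) and \ref{l:square}(a) now yield
$$E(r)=\der r(V)[E(\rho_1),\dots,E(\rho_g)]\qquad(r\in\cI_L).$$
Put $Z'_i=V_i+E(\rho_i)$. By \eqref{e:sqzero} the Taylor expansion of $r(Z')$ about $V$ stops at the linear term, so $r(Z')=r(V)+E(r)=\Delta(r)$. Finally, $\beta_i$, $\gamma_i$ and $E(\rho_i)$ have rank $O(|Y|)$.
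\end{proof}

\section{Traces and Toeplitz indices}\label{sec4}

In this section we determine in which directions the dimension vector of a point can change while its error is kept. Consider the subgroup
$$\Gamma_L=\{\dd(Y)-\dd(Y')\colon Y\approx_LY'\}\subseteq\Z^{m+1}.$$
If $\sum_v\lambda_ve_v\in\cI_L+[F,F]$, then taking traces shows that $\lambda$ is orthogonal to $\Gamma_L$. The main result of the section is a converse.

\begin{thm}\label{t:index}
Assume that for all $M$ and $K$ there is a point $X$ with $\mu_M(X)\ge K(\df X+1)$. Let $L\ge R$. If $\lambda\in\Z^{m+1}$ is orthogonal to $\Gamma_L$, then $\sum_v\lambda_ve_v\in\cI+[F,F]$.
\end{thm}

For the proof, suppose that $\tau$ is a trace on $\cA$ with $\sum_v\lambda_v\tau(e_v)\ne0$. We shall find $\gamma\in\Gamma_L$ with $\lambda\cdot\gamma\ne0$. Put $M=(L+3)R$. A {\bf chain} is a finite succession of $(M-R)$-moves. By Lemma \ref{l:move}, chains preserve the values of $\cI_L$. For a graded automorphism $t=\bigoplus_vt_v$ let $\delta(t)=\prod_v(\det t_v)^{\lambda_v}$.

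\subsection{Conjugations as chains of moves}

The use of a maximal family swept out by moves is modeled on the study of orbits of groups generated by additive actions \cite{AFKKZ}.

\begin{lem}\label{l:loop}
There are a complex point $X^0$ on a space $W$ and a graded automorphism $t$ of $W\otimes\C((z))$ such that
\begin{enumerate}[\rm(a)]
\item a chain over $\C((z))$ leads from $X^0$ to $tX^0t^{-1}$;
\item $t\,r(X^0)=r(X^0)=r(X^0)\,t$ for $r\in\cI_L$;
\item $\ord\delta(t)\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $X^0$ with $\mu_{M+1}(X^0)\ge K(\df X^0+1)$, where $K$ is large in terms of $M$. Let $\Omega$ be an algebraically closed field of infinite transcendence degree over $\C$. Call a point on $W\otimes\Omega$ \emph{good} if all nonzero elements of $\Omega\otimes G_{M+1}$ have rank at least $K(\df X^0+1)$ at it. Projective space is complete, so this is a Zariski open condition defined over $\C$. It holds at $X^0$.

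Among the good points obtained from $X^0$ by finitely many $M$-moves over $\Omega$, choose $X$ whose entries generate a field of maximal transcendence degree. Let $\mathcal X$ be the irreducible complex variety with generic point $X$. Note that $\df X=\df X^0$.

Let $\Xi$ be an $M$-move at $X$ with result $X+\Theta$. Take $s\in\Omega$ transcendental over the entries of $X$ and $\Xi$. Then $s\Xi$ is an $M$-move, and its result $X+s\Theta$ specializes to $X$. So it is good, and by maximality it lies on $\mathcal X$. Hence $\Theta$ belongs to the tangent space $T_X\mathcal X$.

Next we use the trace. For each vertex $v$ apply Lemma \ref{l:sep}(a) to $e_vG_{M+1}e_v$. It gives $b_v\in B_{M+1}(X)$ at the vertex $v$, and a functional $\phi_v$ supported at $v$ and vanishing on $N_{M+1}(X)$, such that $\phi_va(X)b_v=\tau(a)$ for $a\in e_vF_{M+1}e_v$. The graded operator $\xi=\sum_vb_v\phi_v$ satisfies $\tr(a(X)\xi)=\tau(a)$ on $F_{M+1}$. Therefore
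$$\tr\big(a(X)[\xi,X_i]\big)=\tau(x_ia)-\tau(ax_i)=0\qquad(a\in F_M).$$
Moreover $[\xi,X_i]$ vanishes on $N_M(X)$ and maps into $B_M(X)$. If $x_i=e_wx_ie_v$, apply Lemma \ref{l:sep}(b) to $e_vG_Me_w$, acting from the $w$-component of $B_M(X)$ to the $v$-component of $(W\otimes\Omega)/N_M(X)$. It shows that the tuple $[\xi,X]$ is a sum of $M$-moves of rank one. As $\Theta$ depends linearly on $\Xi$, the space $T_X\mathcal X$ contains the tuple with components
$$\der(\nu x_i)(X)\big[[\xi,X]\big]=[\xi,X_i-\rho_i(X)]=[\xi,X_i].$$

Since $X$ is a generic point, this tangent vector is given by a $\C$-derivation $D$ of $\Omega$ with $DX=[\xi,X]$. Consider the embedding $\sigma=\exp(sD)\colon\Omega\to\Omega[[s]]$, where $s$ is now a new variable. Let $t$ solve
$$\frac{\der t}{\der s}=\sigma(\xi)\,t,\qquad t(0)=1.$$
Then $\sigma(X)=tXt^{-1}$, because both sides solve the same linear initial value problem. For $r\in\cI_L$ the matrix $r(X)=r(X^0)$ is complex and annihilates $\xi$ on both sides. So it annihilates $\sigma(\xi)$, and $t$ satisfies (b). The derivative of $\delta(t)$ at $s=0$ is $\sum_v\lambda_v\tau(e_v)\neq0$, so $\delta(t)\notin\C$.

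Applying $\sigma$ to the moves from $X^0$ to $X$ gives a chain from $X^0$ to $tXt^{-1}$. Reversing the original moves by Lemma \ref{l:move} and conjugating them by $t$ continues it to $tX^0t^{-1}$.

The entries of this chain, of $t$ and of $t^{-1}$ generate a finitely generated domain $\Lambda$ over $\C$, in which $\delta(t)$ is a nonconstant unit. Choose an irreducible curve in $\operatorname{Spec}\Lambda$ on which $\delta(t)$ is nonconstant. On its smooth projective model $\delta(t)$ has a zero. Expansion at this zero is a homomorphism $\Lambda\to\C((z))$ that gives (c). It preserves (a) and (b), which are polynomial identities.
\end{proof}

\subsection{Passing to Toeplitz operators}

We use the algebraic form of Toeplitz index theory; cf.~\cite{Tat}. Let $H=z^{-1}\C[z^{-1}]$. For $f\in\C((z))$ let $\cT(f)\in\End H$ be multiplication by $f$ followed by taking the principal part. Extend $\cT$ entrywise to matrices, and write $\equiv$ for equality modulo operators of finite rank. Then $\cT(ff')\equiv\cT(f)\cT(f')$. For an invertible matrix $t$, the Smith normal form over $\C[[z]]$ gives
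\begin{equation}\label{e:index}
\dim\ker\cT(t)-\dim\operatorname{coker}\cT(t)=\ord\det t.
\end{equation}

\begin{lem}\label{l:lift}
If a chain over $\C((z))$ leads from a complex point $X^0$ on $W$ to $X$, then there is a point $\tilde X$ on $W\otimes H$ with $\tilde X\equiv\cT(X)$ and $r(\tilde X)=r(X^0)\otimes1$ for $r\in\cI_L$.
\end{lem}

\begin{proof}
For the empty chain take $X^0\otimes1$. Suppose $\tilde X$ is given and $\Xi$ is an $M'$-move at $X$, where $M'=M-R$. Put $S_i=\cT(\Xi_i)$ and
$$N=N_{M'}(\tilde X)+\sum_jF_{M'}(\tilde X)\im S_j.$$
The $S_i$ satisfy the equations of a move at $\tilde X$ modulo finite rank. Hence $S_iN$ is finite-dimensional, and $\im S_i\cap B_{M'}(\tilde X)$ has finite codimension in $\im S_i$. Choose a linear map $\pi_i\equiv1$ from $\im S_i$ to this intersection that vanishes on $S_iN$. Then $\tilde\Xi_i=\pi_iS_i$ vanishes on $N$ and maps into $\im S_i\cap B_{M'}(\tilde X)$. So $\tilde\Xi$ is an $M'$-move at $\tilde X$. Its result is congruent to $\cT(X^\Xi)$, and the values of $\cI_L$ are unchanged by Lemma \ref{l:move}.
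\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{t:index}}]
Take $X^0$ and $t$ from Lemma \ref{l:loop}, and apply Lemma \ref{l:lift} to the chain ending at $tX^0t^{-1}$. Put $P=\cT(t)$, $Q=\cT(t^{-1})$ and $\hat X=X^0\otimes1$. The operators $\tilde X_iP-P\hat X_i$, $Q\tilde X_i-\hat X_iQ$ and $QP-1$ have finite rank. An idempotent $\pi$ on $H$ with finite-dimensional kernel can be chosen to kill a given finite-dimensional subspace and to map into a given subspace of finite codimension. So we can arrange that $\Pi=1\otimes\pi$ satisfies
$$(\tilde X_iP-P\hat X_i)\Pi=0,\qquad \Pi(Q\tilde X_i-\hat X_iQ)=0,\qquad \Pi QP=\Pi.$$
Since $\Pi$ commutes with $\hat X$, the operator $\Pi'=P\Pi Q$ is a graded idempotent that commutes with $\tilde X$. Its kernel is finite-dimensional. Let $Y$ be the restriction of $\hat X$ to $\ker\Pi$, and $Y'$ the restriction of $\tilde X$ to $\ker\Pi'$.

Let $r\in\cI_L$ and $\Delta=r(X^0)\otimes1=r(\hat X)=r(\tilde X)$. Lemma \ref{l:loop}(b) gives $\Delta P=\Delta=\Delta Q$, and $\Delta$ commutes with $\Pi$. Hence $\Delta\Pi'=\Delta\Pi$. So the single operator $\Delta(1-\Pi)$ equals $r(Y)\oplus0$ with respect to $\Pi$, and $r(Y')\oplus0$ with respect to $\Pi'$. Restricting to $\ker\Pi+\ker\Pi'$ shows that $Y\approx_LY'$.

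Finally, $P$ maps $\im\Pi$ bijectively onto $\im\Pi'$. By \eqref{e:index}, $\gamma=\dd(Y)-\dd(Y')$ has coordinates $\ord\det t_v$. Thus $\gamma\in\Gamma_L$ and $\lambda\cdot\gamma=\ord\delta(t)\ne0$.
\end{proof}

\section{Nullstellens\"atze}\label{sec5}

In this section we shrink an approximate zero, subtract the outcome from the original, and derive the results of the introduction.

\subsection{Shrinking and correcting}

Put $L_0=12R+4$ and $L_1=6(L_0+R)+4$. These are the values of $2M$ in Proposition \ref{p:subtract} for $L=R$ and $L=L_0$. Let $\Gamma=\Gamma_{L_1}$.

\begin{prop}\label{p:shrink}
Assume \eqref{star}.
\begin{enumerate}[\rm(a)]
\item For each $\gamma\in\Gamma$ there is $C_\gamma$ such that if $\min\dd(X)\ge C_\gamma(\df X+1)$, then some $X'\approx_{L_0}X$ has $\dd(X')=\dd(X)-\gamma$.
\item There is $C$ such that if $X\approx_{L_0}Y$ and $\min\dd(X)\ge C(|Y|+1)$, then $X$ is $C(|Y|+1)$-close to a zero.
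\end{enumerate}
\end{prop}

\begin{proof}
(a) Write $\gamma=\dd(Y)-\dd(Y')$ with $Y\approx_{L_1}Y'$. Proposition \ref{p:faithful}, with $L=L_1/2$ and $k=|Y|+\df X+1$, replaces $X$ by a point $Z\approx_{L_0}X$ on the same space for which $\mu_{L_1/2}(Z)/k$ is as large as needed. Apply Proposition \ref{p:subtract} with $L=L_0$ to $Y'\oplus Z$ and $Y$.

(b) We have $\df X=\df Y\le|Y|$. Proposition \ref{p:faithful}, with $L=L_0$ and $k=|Y|+1$, changes $X$ by rank $O(k)$ into a point $X'\approx_{L_0}Y$ with $\mu_{L_0}(X')/k$ large. Apply Proposition \ref{p:subtract} with $L=R$ to $X'$ and $Y$, taking $Z$ zero-dimensional. Then $\cI_R$, and hence $\cI$, vanishes at $Z'$.
\end{proof}

\subsection{Adding vertices}\label{s:morita}

Let $\cI\subsetneq\fx$ be smooth and $\cA=\fx/\cI$. Let $p_0=1$, and let $p_1,\dots,p_m$ be nonzero idempotent matrices that include those of Lemma \ref{l:idem}(b). Put $p=p_0\oplus\dots\oplus p_m\in M_N(\cA)$ and $\cA'=pM_N(\cA)p$, and let $e_v\in\cA'$ be the $v$-th diagonal block of $p$.

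The algebra $\cA'$ is generated by the $e_v$, the $x_i\in e_0\cA'e_0=\cA$, and the rows and columns of the $p_v$. So it is a quotient of a path algebra on $m+1$ vertices. Since $\cA'$ is Morita equivalent to $\cA$, the kernel is smooth. The ideals of $\cA'$ are the $pM_N(J)p$ for ideals $J$ of $\cA$, and this correspondence respects products. Hence $\cA'$ satisfies \eqref{star}. Taking matrix traces shows that
\begin{equation}\label{e:HS}
\sum_v\lambda_ve_v\in[\cA',\cA']\quad\Longrightarrow\quad\sum_v\lambda_v\tr p_v\in[\cA,\cA].
\end{equation}

\subsection{The correction theorem}

Let $(X^{(j)})$ be an asymptotic zero of $\cI$ and $\omega$ a nonprincipal ultrafilter on $\N$. For a matrix $a$ over $\cA$, the limit $\rk_\omega a=\lim_\omega\rk a(X^{(j)})/n_j$ is well defined. Let $J_\omega$ be the sum of all idempotent ideals of $\cA$ on which $\rk_\omega$ vanishes, and put $\cA_\omega=\cA/J_\omega$.

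\begin{thm}\label{t:main}
Let $\cI\subseteq\fx$ be smooth, with an asymptotic zero $(X^{(j)})$. Assume that all idempotent matrices $p,q$ over $\cA_\omega$ satisfy
\begin{equation}\label{e:T}
\tr p-\tr q\in[\cA_\omega,\cA_\omega]\quad\Longrightarrow\quad\rk_\omega p=\rk_\omega q.
\end{equation}
Then for every $\varepsilon>0$ and $\omega$-almost all $j$, the tuple $X^{(j)}$ is $\varepsilon n_j$-close to a zero.
\end{thm}

\begin{proof}
All limits are taken along $\omega$. If $n_j$ stays bounded, then $\df X^{(j)}=0$ for almost all $j$. So let $n_j\to\infty$. By Lemma \ref{l:newton}(c) the preimage of $J_\omega$ is smooth, so we may replace $\cA$ by $\cA_\omega$. Now $\rk_\omega$ vanishes on no nonzero idempotent ideal, since its preimage in the original algebra would be idempotent. The entries of an idempotent matrix generate an idempotent ideal. Hence nonzero idempotent matrices have positive $\rk_\omega$.

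Form $\cA'$ as in Subsection \ref{s:morita}, and put $\alpha=(\rk_\omega p_v)_v$. Evaluate a lift of $p_v$ at $X^{(j)}$. The value differs by rank $o(n_j)$ from its spectral projection for the eigenvalue $1$; let $W_v^{(j)}$ be the image of this projection. Compressing the values of the generators of $\cA'$ to these spaces gives points $\bar X^{(j)}$ with
$$\df\bar X^{(j)}/n_j\to0,\qquad \dd(\bar X^{(j)})/n_j\to\alpha.$$
Their loops $x_i$ at the vertex $0$ act as $X_i^{(j)}$.

All coordinates of $\alpha$ are positive, so Proposition \ref{p:faithful} verifies the hypothesis of Theorem \ref{t:index} for $\cA'$. By that theorem, \eqref{e:HS} and \eqref{e:T}, every integer vector orthogonal to $\Gamma$ is orthogonal to $\alpha$. Thus $\alpha$ lies in the real span of $\Gamma$. Given $\eta>0$, we can therefore find $\gamma\in\Gamma$ and $\kappa>0$ such that all coordinates of $\alpha-\kappa\gamma$ lie in $(0,\eta)$.

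Apply Proposition \ref{p:shrink}(a) to $\bar X^{(j)}$ exactly $\lfloor\kappa n_j\rfloor$ times. This is possible for almost all $j$. Indeed, the defect does not change, and all intermediate dimension vectors have coordinates at least a fixed positive multiple of $n_j$. We obtain $Y^{(j)}\approx_{L_0}\bar X^{(j)}$ with $|Y^{(j)}|+1\le(m+1)\eta n_j$.

If $\eta$ is small, Proposition \ref{p:shrink}(b) shows that $\bar X^{(j)}$ is $C(m+1)\eta n_j$-close to a zero, where $C$ does not depend on $\eta$. Restricting to the vertex $0$ completes the proof.
\end{proof}

\subsection{Nullstellens\"atze}\label{s:null}

\begin{proof}[Proof of Theorem {\rm\ref{t:intro1}}]
Fix $\omega$ and put $\tau(a)=\lim_\omega\tr a(X^{(j)})/n_j$. We have $|\tau(a)|\le\sup_j\|a(X^{(j)})\|\cdot\rk_\omega a$, so $\tau$ is a trace on $\cA_\omega$. Let $p$ be an idempotent matrix over $\cA_\omega$. Its values are bounded, differ from idempotents by rank $o(n_j)$, and have only $o(n_j)$ eigenvalues outside $\{0,1\}$. Hence $\tau(\tr p)=\rk_\omega p$, and \eqref{e:T} holds. Since $\omega$ is arbitrary, Theorem \ref{t:main} gives the claim.
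\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{c:intro}}]
(a) If $f$ vanishes on $Z(\cI)$ and $X$ is $k$-close to a zero, then $\rk f(X)=O(k)$. So one implication follows from Theorem \ref{t:intro1}. For the other, use constant sequences.

(b) A sofic approximation of $G$ by permutation matrices gives a bounded asymptotic zero. If $f\notin\cI$, the normalized Hilbert--Schmidt norms of the values $f(X^{(j)})$ tend to the nonzero normalized $\ell^2$-norm of the image of $f$. These values are bounded, so their relative ranks stay away from zero. Now apply (a).
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{t:intro2}}]
Finitely generated projective modules over a Sylvester domain are free \cite[Section 5.5]{Coh}. So the entries of a nonzero idempotent matrix generate the unit ideal. By Lemma \ref{l:idem}(b), \eqref{star} holds with $m=0$.

Clearly (a) implies (b), and (b) implies (c). Assume (b) and apply Proposition \ref{p:faithful} to a large multiple of a zero. For each $L\ge R$ this gives a zero with $\mu_L>0$, which proves (a).

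Assume (c). Taking direct sums, we may suppose that the sizes in the asymptotic zero tend to infinity. By Proposition \ref{p:faithful} and Theorem \ref{t:index}, the group $\Gamma\subseteq\Z$ contains some $\gamma>0$. Let $X$ be any tuple with $\df X\ge1$. Repeated use of Proposition \ref{p:shrink}(a) gives $Y\approx_{L_0}X$ with $|Y|<C_\gamma(\df X+1)$. If $|X|\ge C(|Y|+1)$, then $X$ is $O(\df X)$-close to a zero by Proposition \ref{p:shrink}(b). Otherwise this holds trivially, with $W'=0$. Since $\df X=O(\max_l\rk r_l(X))$, the last assertion follows. Applied to the asymptotic zero, it gives (b).
\end{proof}

We end with a tracial Nullstellensatz for idempotents. In geometric language it says that numerical and homological equivalence agree on $K_0(\cA)$.

\begin{cor}
Let $\cI\subsetneq\fx$ be smooth and have the Nullstellensatz property. Idempotent matrices $p,q$ over $\cA=\fx/\cI$ have the same rank at every point of $Z(\cI)$ if and only if $\tr p-\tr q\in[\cA,\cA]$.
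\end{cor}

\begin{proof}
The rank of an idempotent complex matrix is its trace, which gives one implication. For the other we may assume $p,q\ne0$. Form $\cA'$ with $p_1=p$ and $p_2=q$. By the Nullstellensatz property, $\cA'$ has a finite-dimensional representation that is nonzero at every vertex. Applying Proposition \ref{p:shrink}(a) to its multiples shows that each $\gamma\in\Gamma$ is a difference of dimension vectors of representations of $\cA'$. Hence $\gamma_1=\gamma_2$. Proposition \ref{p:faithful} supplies the hypothesis of Theorem \ref{t:index}, so $e_1-e_2\in[\cA',\cA']$. Now use \eqref{e:HS}.
\end{proof}

\begin{thebibliography}{AFKKZ}

\bibitem[Alb]{Alb} F. Albrecht, \emph{On projective modules over semi-hereditary rings}, Proc. Amer. Math. Soc. 12 (1961), 638--639.

\bibitem[AFKKZ]{AFKKZ} I. Arzhantsev, H. Flenner, S. Kaliman, F. Kutzschebauch, M. Zaidenberg, \emph{Flexible varieties and automorphism groups}, Duke Math. J. 162 (2013), 767--823.

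\bibitem[BBG]{BBG} T. Bauer, G. Blachar, B. Greenfeld, \emph{Rank-stability of polynomial equations}, arXiv:2401.04676.

\bibitem[B\v S]{BS} M. Bre\v sar, P. \v Semrl, \emph{On locally linearly dependent operators and derivations}, Trans. Amer. Math. Soc. 351 (1999), 1257--1275.

\bibitem[Coh]{Coh} P. M. Cohn, \emph{Free ideal rings and localization in general rings}, Cambridge University Press, 2006.

\bibitem[CQ]{CQ} J. Cuntz, D. Quillen, \emph{Algebra extensions and nonsingularity}, J. Amer. Math. Soc. 8 (1995), 251--289.

\bibitem[DGLT]{DGLT} M. De Chiffre, L. Glebsky, A. Lubotzky, A. Thom, \emph{Stability, cohomology vanishing, and nonapproximable groups}, Forum Math. Sigma 8 (2020), e18.

\bibitem[EG]{EG} G. Elek, \L. Grabowski, \emph{Almost commuting matrices with respect to the rank metric}, Groups Geom. Dyn. 15 (2021), 1059--1083.

\bibitem[Fox]{Fox} D. J. F. Fox, \emph{Finite-dimensional approximation over universal localizations of free algebras, with applications to subspace configurations}, arXiv:2612.46277.

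\bibitem[KVV]{KVV} I. Klep, V. Vinnikov, J. Vol\v ci\v c, \emph{Null- and Positivstellens\"atze for rationally resolvable ideals}, Linear Algebra Appl. 527 (2017), 260--293.

\bibitem[KR]{KR} M. Kontsevich, A. Rosenberg, \emph{Noncommutative smooth spaces}, The Gelfand Mathematical Seminars 1996--1999, Birkh\"auser, 2000, 85--108.

\bibitem[Lar]{Lar} D. R. Larson, \emph{Reflexivity, algebraic reflexivity and linear interpolation}, Amer. J. Math. 110 (1988), 283--299.

\bibitem[LeB]{LeB} L. Le Bruyn, \emph{Qurves and quivers}, J. Algebra 290 (2005), 447--472.

\bibitem[SSS]{SSS} G. Salomon, O. M. Shalit, E. Shamovich, \emph{Algebras of bounded noncommutative analytic functions on subvarieties of the noncommutative unit ball}, Trans. Amer. Math. Soc. 370 (2018), 8639--8690.

\bibitem[Sar]{Sar} D. Sarason, \emph{On spectral sets having connected complement}, Acta Sci. Math. (Szeged) 26 (1965), 289--299.

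\bibitem[Tat]{Tat} J. Tate, \emph{Residues of differentials on curves}, Ann. Sci. \'Ecole Norm. Sup. (4) 1 (1968), 149--159.

\bibitem[Vol]{Vol} J. Vol\v ci\v c, \emph{Dimension-free matricial Nullstellens\"atze for noncommutative polynomials}, arXiv:2403.06270.

\bibitem[YSY]{YSY} S. Yan, H. Shen, J. Yang, \emph{On the asymptotic Makar-Limanov rank conjecture}, arXiv:2610.06800.

\bibitem[YY]{YY} S. Yan, J. Yang, \emph{On a rank Nullstellensatz conjecture for noncommutative polynomials}, arXiv:2610.01804.

\end{thebibliography}

\end{document}
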